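\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\defn}[1]{\textbf{#1}}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title{Positroid varieties: one column operation at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutson, Lam and Speyer proved that positroid varieties are normal and
Cohen-Macaulay, have rational singularities, and are the
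scheme-theoretic intersections of cyclically shifted Schubert varieties.
We obtain all of these statements from one induction, whose step adds a
multiple of one column of a matrix to the next column. The argument
adapts Seshadri's proof of the normality of Schubert varieties. It uses
only linear algebra, the cohomology of $\PP^1$, and the basic properties
of rational singularities.
\end{abstract}

\maketitle

\section{Introduction, and statement of the theorem}

\subsection{The cyclic Bruhat decomposition}

Fix $0<k<n$, and represent a point of the complex Grassmannian
$\Gr(k,n)$ as the row span of a $k\times n$ matrix. For a $k$-element
subset $J$ of $[n]=\{1,\dots,n\}$, the \defn{Schubert cell} $X_J^\circ$
is the locus where, for every $j$, the first $j$ columns have rank
$|J\cap[j]|$. The \defn{Schubert variety} $X_J$ is the reduced locus
where they have rank at most $|J\cap [j]|$. Write $I\ge J$ if
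$|I\cap[j]|\le|J\cap[j]|$ for all $j$, and let $\chi$ be the cyclic shift
$i\mapsto i+1$ of the columns.

An \defn{open positroid variety} is a nonempty intersection
\[
\Pi^\circ=X^\circ_{J_1}\cap\chi(X^\circ_{J_2})\cap\dots\cap
\chi^{n-1}(X^\circ_{J_n}).
\]
Its closure $\Pi$, with the reduced structure, is a
\defn{positroid variety}. The corresponding \defn{positroid} \cite{Pos}
is the set
\[
\M=\{I : \chi^{1-a}(I)\ge J_a\text{ for all }a\in[n]\}.
\]
Our purpose is to give a short proof of the main theorem of \cite{KLS}.

\begin{thm*}[Corollaries \ref{c:sing} and \ref{c:eq}]
Let $\Pi$ be a positroid variety.
\begin{enumerate}
\item $\Pi$ is irreducible, normal and Cohen-Macaulay, and its
singularities are rational.
\item There is an equality of schemes
\[
\Pi=X_{J_1}\cap\chi(X_{J_2})\cap\dots\cap\chi^{n-1}(X_{J_n}).
\]
Moreover, $\Pi$ is the subscheme of $\Gr(k,n)$ cut out by the Pl\"ucker
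coordinates $\Delta_I$ with $I\notin\M$.
\end{enumerate}
\end{thm*}

\subsection{Earlier proofs}

The proof in \cite{KLS} (see also \cite{KLS2} and the survey \cite{Sp})
first identifies $\Pi$ with the projection of a Richardson variety in the
flag manifold, by way of $k$-Bruhat intervals and bounded affine
permutations. It then draws on
\begin{itemize}
\item Rietsch's closure relations for the projected strata \cite{Rie},
\item the compatible Frobenius splitting of Richardson varieties
\cite{BK},
\item the results of \cite{BL} on cohomology of line bundles on them,
\item the rationality of their singularities \cite{Br3}, and
\item Hodge's equations for Schubert varieties \cite{Hod}.
\end{itemize}
Billey and Coskun \cite{BC} also derive (1) from the properties of
Richardson varieties. Snider \cite{Sn} identifies the affine patches of
$\Pi$ with Kazhdan-Lusztig varieties of affine type, which transfers the
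local questions to affine Schubert varieties. The proof below uses none
of these results.

\subsection{The main tool}

We work with the scheme of matrices defined by bounding the ranks of all
cyclic intervals of columns. Any matrix whose ranks are not generic can
be made more generic by adding a multiple of a suitable column to its
neighbor. By induction, then, the scheme is well behaved at all but
finitely many of its points on the resulting line of matrices. The minors
are \emph{linear} in the parameter of this line, and a cohomological
argument (Lemma \ref{l:line}) shows that the finitely many exceptions do
not occur.

The idea of sweeping out a variety along a $\PP^1$, and pushing forward a
sheaf supported on its bad locus, is Seshadri's \cite{Ses}; see
\cite[Section 2.1]{Br3}. Brion extended it to rational singularities and
to multiplicity-free subvarieties \cite{Br1,Br2}, and these papers are
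the closest precedent for our argument. Knutson studied Schubert
varieties by an induction on the point \cite{Kn1}, and applied column
operations to interval positroid varieties \cite{Kn3}. We make two
changes to the Seshadri-Brion argument. The $n$ cyclically adjacent
column operations take the place of the minimal parabolic subgroups. And
we run the argument on the scheme defined by the minors, without knowing
that it is reduced or irreducible. The second change is what yields (1)
and (2) together.

The theorem is proved in Sections \ref{s:rat}--\ref{s:main}. Section
\ref{s:hom} is a complement, on which the theorem does not depend. It
shows, by a known method, that the Pl\"ucker coordinates in (2) even
generate the homogeneous ideal of $\Pi$.

\section{Rational singularities in families of lines}\label{s:rat}

Until Section \ref{s:hom}, schemes are separated and of finite type over
$\C$, and points are closed points. A \defn{variety} is a reduced and
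irreducible scheme.

\subsection{Some background}

A \defn{resolution} of a variety $Y$ is a proper birational morphism
$\rho:\widetilde Y\to Y$ from a smooth variety. One says that $Y$ has
\defn{rational singularities} if $\OO_Y\to R\rho_*\OO_{\widetilde Y}$ is
an isomorphism for some resolution. We quote two facts.
\begin{itemize}
\item[(R1)] Every variety has a resolution \cite{Hir}.
\item[(R2)] If $Y$ has rational singularities, then
$\OO_Y\to R\rho_*\OO_{\widetilde Y}$ is an isomorphism for every
resolution, and $Y$ is normal and Cohen-Macaulay
\cite[Theorem 5.10]{KM}.
\end{itemize}
It follows that the property is local on $Y$. By flat base change, it
also follows that for a smooth variety $H$, the product $Y\times H$ has
rational singularities if and only if $Y$ does.

Let $X$ be a scheme with a chosen open subset $X^\circ$. Call $x\in X$
\defn{good} for $(X,X^\circ)$ if it has an open neighborhood which is a
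variety, has rational singularities, and meets $X^\circ$. Otherwise call
it \defn{bad}. The good points form an open set, contained in the closure
of $X^\circ$. Goodness of $x$ is unaffected if we restrict to a
neighborhood of $x$, or replace $X^\circ$ by a dense open subset of
$X^\circ$.

\begin{lemma}\label{l:product}
Let $H$ be $\Aff^1$ or $\GL_k$. Then $(x,h)$ is good for
$(X\times H,X^\circ\times H)$ if and only if $x$ is good for
$(X,X^\circ)$.
\end{lemma}

\begin{proof}
The ``if'' direction is clear. Conversely, the good locus of $X\times H$
is stable under translation by the group $H$, so it has the form
$U\times H$. Let $U_0$ be the connected component of $U$ containing $x$.
Then $U_0\times H$ is connected and all of its points are good. So it is
a variety with rational singularities meeting $X^\circ\times H$, and
$U_0$ is the required neighborhood of $x$.
\end{proof}

\subsection{Equations linear on $\PP^1$}

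Let $[z:t]$ be homogeneous coordinates on $\PP^1$.

\begin{lemma}\label{l:line}
Let $Y$ be a variety with rational singularities, and $Y^\circ$ a
nonempty open subset. Let $Z\subseteq Y\times\PP^1$ be a closed subscheme
defined by equations
\[
zf_i+tg_i=0,\qquad f_i,g_i\in\OO(Y),\quad i=1,\dots,m.
\]
Let $\pi:Z\to Y$ be the projection, and put $Z^\circ=\pi^{-1}(Y^\circ)$.
Assume that exactly one point of $Z$ lies over each point of $Y^\circ$.

If a fiber $\pi^{-1}(y)$ contains only finitely many bad points for
$(Z,Z^\circ)$, then it contains none.
\end{lemma}

\begin{proof}
Let $E\subseteq Z$ be the closed set of bad points, and choose
$c\in\PP^1$ with $(y,c)\notin E$. After shrinking $Y$ around $y$, we may
assume that $Y$ is affine and that $E$ misses $Y\times\{c\}$. Then $E$ is
closed in $Y\times(\PP^1\setminus\{c\})$, so \emph{$E$ is affine}.

\textbf{Step 1:} \emph{the map $\OO(Y)\to R\Gamma(Z,\OO_Z)$ is an
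isomorphism.}
The ideal sheaf $\I$ of $Z$ is a quotient of $\OO(-1)^{\oplus m}$. Since
$Y\times\PP^1$ is covered by two affine open sets, $H^j$ vanishes on all
coherent sheaves for $j\ge2$. Hence $H^1(\I)$ is a quotient of
$H^1(\OO(-1))^{\oplus m}=0$. An element of $H^0(\I)$ is a function on $Y$
vanishing on $\pi(Z)\supseteq Y^\circ$, so it is zero. Thus $\I$ has no
cohomology, and
$R\Gamma(Z,\OO_Z)=R\Gamma(Y\times\PP^1,\OO)=\OO(Y)$.

\textbf{Step 2:} \emph{the map $Z^\circ\to Y^\circ$ is an isomorphism.}
At each point of $Y^\circ$, some pair $(f_i,g_i)$ is nonzero. Near that
point, $Z$ is a closed subscheme of the graph of $[g_i:-f_i]$, and it has
the same points as the graph. The graph is reduced, so the two are equal.

\textbf{Step 3:} \emph{comparison with a resolution.}
Let $Z'$ be the reduced closure of $Z^\circ$. By Step 2, it is a variety,
proper and birational over $Y$. Let $\widetilde Z\to Z'$ be a resolution,
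write $\rho$ for the composite $\widetilde Z\to Z'\subseteq Z$, and form
the distinguished triangle
\[
\OO_Z\longrightarrow R\rho_*\OO_{\widetilde Z}\longrightarrow
\mathcal C\xrightarrow{\ +1\ }.
\]
As $\widetilde Z$ is also a resolution of $Y$, (R2) shows that
$\OO(Y)\to R\Gamma(\widetilde Z,\OO_{\widetilde Z})$ is an isomorphism.
Together with Step 1, this gives $R\Gamma(Z,\mathcal C)=0$.

Near a good point, $Z$ coincides with $Z'$ and has rational
singularities, so $\mathcal C$ vanishes there by (R2). The coherent
sheaves $\mathcal H^j(\mathcal C)$ are therefore supported on the affine
closed set $E$. A coherent sheaf supported on $E$ has no higher
cohomology, and is zero if it has no nonzero global section. The first of
these facts gives
\[
\Gamma(Z,\mathcal H^j(\mathcal C))=H^j(R\Gamma(Z,\mathcal C))=0,
\]
and the second then gives $\mathcal C=0$.

So $\OO_Z\to R\rho_*\OO_{\widetilde Z}$ is an isomorphism. This map kills
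the ideal of $Z'$, whence $Z=Z'$. Thus $Z$ is a variety with rational
singularities, and all of its points are good.
\end{proof}

\section{Cyclic rank conditions}\label{s:rank}

\subsection{Rank functions and their schemes}

Let $\St$ be the variety of $k\times n$ matrices of rank $k$. We write
$v_i$ for the columns of the matrix under discussion, with indices modulo
$n$, so that $v_0=v_n$. An \defn{interval} is a subset
$[a,b]=\{a,a+1,\dots,b\}$ of $\Z/n$, where $a-1\le b\le a+n-1$. In
particular, the empty set and the whole set are intervals.

The \defn{rank function} $r_A$ of $A\in\St$ assigns to each interval $S$
the dimension of $\Span(v_i:i\in S)$. By ``a rank function'' we always
mean the rank function of some matrix in $\St$.

Given a rank function $r$, let $D_r\subseteq\St$ be the closed
\emph{subscheme} defined by the minors of size $r(S)+1$ in the columns
$S$, as $S$ runs over all intervals. Its points are the matrices with
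$r_A\le r$. Those with $r_A=r$ form a nonempty open subset $D_r^\circ$.

\subsection{The column operation}

Let $A(t)$ be the result of replacing $v_1$ by $v_1+tv_0$ in $A$. Call an
interval \defn{initial} if it contains $1$ but not $0$, that is, if it is
$[1,b]$ with $1\le b\le n-1$. Any other interval omits $1$ or contains
both $0$ and $1$. So the operation preserves the ideals of minors, and
the ranks, of all non-initial intervals.

We extend the family $r_{A(t)}$ to $t=\infty$. For $c=[z:t]\in\PP^1$,
let $r_{A,c}$ agree with $r_A$ on non-initial intervals, and put
\[
r_{A,c}[1,b]=\dim\Span(zv_1+tv_0,\ v_2,\dots,v_b),\qquad 1\le b\le n-1.
\]
Thus $r_{A,[1:t]}=r_{A(t)}$.

\begin{lemma}\label{l:pencil}
Let $r$ be a rank function. Define $q$ to agree with $r$ on non-initial
intervals, and put
\[
q[1,b]=\min\bigl(r[0,b],\ r[2,b]+1\bigr),\qquad 1\le b\le n-1.
\]
Then $q$ is a rank function and $q\ge r$. If $r_A$ agrees with $r$ on
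non-initial intervals, then
\begin{enumerate}
\item $r_{A,c}=q$ for all $c\in\PP^1$, with at most one exception;
\item if $q\ne r$, there is an exceptional $c$, and for it $r_{A,c}=r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the subspaces
\[
K_b=\{(z,t)\in\C^2 : zv_1+tv_0\in\Span(v_2,\dots,v_b)\}.
\]
They increase with $b$, and $\dim K_b=2-r[0,b]+r[2,b]$ does not depend on
$A$. The number $r_{A,c}[1,b]$ is $r[2,b]$ if the line $c$ lies in $K_b$,
and is $r[2,b]+1$ otherwise. Hence it is $q[1,b]-1$ if $K_b=c$, and
$q[1,b]$ in every other case.

Being nested, the one-dimensional $K_b$ all coincide. This proves (1). It
also shows that neither the existence of an exceptional $c$, nor the
function $r_{A,c}\le q$ obtained there, depends on $A$. Now choose $A$
with $r_A=r$. Taking $c=[1:0]$, we find that $r$ is either $q$ or the
exceptional function, which gives (2) and $q\ge r$. Finally,
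$q=r_{A(t)}$ for general $t$.
\end{proof}

We measure how generic a matrix is by $|A|=\sum_S r_A(S)$, the sum being
over all intervals.

\begin{lemma}\label{l:raise}
Suppose that $r_A(S)<\min(|S|,k)$ for some interval $S$. Then, after a
cyclic relabeling of the columns, $|A(t)|>|A|$ for all but finitely many
$t$.
\end{lemma}

\begin{proof}
The columns in $S=[a,b]$ are dependent and do not span $\C^k$. So for
some $i$ with $a\le i\le b$, the column $v_i$ lies in the proper subspace
$L=\Span(v_{i+1},\dots,v_b)$. Let $j<i$ be the largest index with
$v_j\notin L$. Since $A$ has rank $k$, such an index exists and $j>b-n$.

Relabel so that $j=0$. Then $[1,b]$ is initial,
$\Span(v_2,\dots,v_b)=L$, $v_1\in L$ and $v_0\notin L$. So the rank of
$[1,b]$ goes up when $t\ne0$. A minor that is nonzero at $t=0$ vanishes
for only finitely many $t$, so outside a finite set of $t$ no rank goes
down.
\end{proof}

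\section{Singularities and equations of positroid varieties}
\label{s:main}

\subsection{The induction}

\begin{theorem}\label{t:good}
For every rank function $r$, every point $A$ of $D_r$ is good for
$(D_r,D_r^\circ)$.
\end{theorem}

\begin{proof}
We use descending induction on $|A|$, treating all $r$ at once. If
$r_A(S)=\min(|S|,k)$ for all $S$, then $r=r_A$ and there are no
equations. So $D_r=\St$ is a smooth variety, and $A$ is good.

Otherwise, relabel the columns as in Lemma \ref{l:raise}; the statement
is invariant under cyclic relabeling. The inductive hypothesis gives:
\begin{itemize}
\item[($*$)] for all but finitely many $t$, the matrix $A(t)$ is good for
every $(D_{r'},D_{r'}^\circ)$ such that $A(t)\in D_{r'}$.
\end{itemize}

\textbf{Step 1:} \emph{forgetting the initial intervals.}
Let $Y\subseteq\St$ be the subscheme defined by those equations of $D_r$
that come from non-initial intervals. Let $Y^\circ\subseteq Y$ be the
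open set where these intervals have exactly the ranks prescribed by $r$.
The column operation preserves both $Y$ and $Y^\circ$.

Take $q$ as in Lemma \ref{l:pencil}. We claim that $Y=D_q$ as schemes. We
must check that a minor of size $q[1,b]+1$ in the columns $[1,b]$ lies in
the ideal of $Y$. If $q[1,b]=r[0,b]$, it is one of the equations coming
from $[0,b]$. If $q[1,b]=r[2,b]+1$, expansion along its first column puts
it in the ideal coming from $[2,b]$. Neither $[0,b]$ nor $[2,b]$ is
initial, so the claim follows.

By Lemma \ref{l:pencil}(1), $D_q^\circ$ is dense in $Y^\circ$. So ($*$)
shows that some $A(t)$ is good for $(Y,Y^\circ)$. Undoing the column
operation, we see that \emph{$A$ is good for $(Y,Y^\circ)$}. If $q=r$, we
are finished. Assume from now on that $q\ne r$.

\textbf{Step 2:} \emph{restoring the initial intervals.}
Let $Z\subseteq Y\times\PP^1$ be defined by the minors of size
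$r[1,b]+1$ of the matrices
\[
(zv_1+tv_0,\ v_2,\ \dots,\ v_b),\qquad 1\le b\le n-1.
\]
The minors that omit the first column lie in the ideal of $Y$, because
$r[1,b]\ge r[2,b]$. The others have the form $zf+tg$.

The points of $Z$ are the pairs $(B,c)\in Y\times\PP^1$ with
$r_{B,c}\le r$. By Lemma \ref{l:pencil}, exactly one of them lies over
each $B\in Y^\circ$, and it satisfies $r_{B,c}=r$. Let $Z^\circ$ be the
part of $Z$ over $Y^\circ$.

On the chart $z=1$, the automorphism $(B,t)\mapsto(B(t),t)$ of
$Y\times\Aff^1$ carries $Z$ onto $D_r\times\Aff^1$, as it matches their
equations. It carries $Z^\circ$ onto $D_r^\circ\times\Aff^1$. By Lemma
\ref{l:product}, a point $(A,[1:t])$ of $Z$ is therefore good for
$(Z,Z^\circ)$ if and only if $A(t)$ is good for $(D_r,D_r^\circ)$.

By ($*$), the fiber of $Z$ over $A$ has only finitely many bad points.
(We need no information about the point at infinity.) By Step 1, we may
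apply Lemma \ref{l:line} over a neighborhood of $A$ in $Y$. So this fiber
has no bad points. In particular $(A,[1:0])$ is good, and hence $A$ is
good for $(D_r,D_r^\circ)$.
\end{proof}

\begin{example}
Take $(k,n)=(2,4)$, and let $D_r$ be the divisor $\det(v_1,v_2)=0$. It is
singular at $A=(0,0,e_1,e_2)$. Here $Y=\St$, and $Z$ is the hypersurface
$z\det(v_1,v_2)+t\det(v_4,v_2)=0$, which contains the whole line over
$A$. For $t\ne0$, the matrix $A(t)=(te_2,0,e_1,e_2)$ is a smooth point of
$D_r$. Lemma \ref{l:line} concludes that the singularity at $A$ is
rational.
\end{example}

\subsection{From matrices to the Grassmannian}

Let $\Pi^\circ$, $\Pi$, $J_a$ and $\M$ be as in the introduction, and put
$r[a,a+j-1]=|J_a\cap[j]|$. By definition, $\Pi^\circ$ consists of the row
spans of the matrices with rank function $r$, and
\[
\M=\{I : |I\cap S|\le r(S)\text{ for all intervals }S\}.
\]

Identify the chart $U_K=\{\Delta_K\ne0\}$ of $\Gr(k,n)$ with the space of
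matrices having the identity in the columns $K$. Its preimage in $\St$ is
$\GL_k\times U_K$. Ideals of minors are invariant under row operations,
so the equations of $D_r$ define a closed subscheme
$\Sigma\subseteq\Gr(k,n)$. Over $U_K$, the scheme $D_r$ is
$\GL_k\times(\Sigma\cap U_K)$. By Theorem \ref{t:good} and Lemma
\ref{l:product}, every point of $\Sigma$ is good for $(\Sigma,\Pi^\circ)$.

\begin{cor}\label{c:sing}
We have $\Sigma=\Pi$ as schemes. This scheme is irreducible, normal and
Cohen-Macaulay, and has rational singularities.
\end{cor}

\begin{proof}
Since all points are good, $\Sigma$ is reduced and $\Pi^\circ$ is dense
in it. So $\Sigma=\Pi$, and $\Pi$ is covered by open varieties with
rational singularities. By (R2), it is normal and Cohen-Macaulay.

For irreducibility, let $K=J_1$, so that
$\Pi^\circ\subseteq X_K^\circ\subseteq U_K$. Multiplying the columns
outside $K$ by a scalar, possibly zero, does not increase any rank. Hence
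$\Sigma\cap U_K$ is a cone, and is connected. Being normal, it is
irreducible. It contains $\Pi^\circ$, so it is dense in $\Pi$.
\end{proof}

\begin{cor}\label{c:eq}
The scheme-theoretic intersection $\bigcap_a\chi^{a-1}(X_{J_a})$ and the
subscheme defined by $\{\Delta_I: I\notin\M\}$ are both equal to $\Pi$.
\end{cor}

\begin{proof}
Both are closed subschemes containing the points of $\Pi^\circ$, so both
contain $\Pi$. It remains to see that both lie in $\Sigma$. Consider, on
a chart $U_K$, one of the equations of $\Sigma$: a minor $\delta$ with
column set $T\subseteq S=[a,b]$, where $|T|=r(S)+1$.

The minor $\delta$ vanishes at every point of the reduced scheme
$\chi^{a-1}(X_{J_a})$, so it lies in the ideal of that scheme. This
settles the first case.

For the second, index the rows by $K$, and let $P\subseteq K$ be the row
set of $\delta$. Up to sign, $\delta$ is the $k\times k$ determinant
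formed from the columns $T$ and the columns $K\setminus P$. This is
either zero or $\pm\Delta_I/\Delta_K$ for some $I\supseteq T$. In the
latter case $|I\cap S|>r(S)$, so $I\notin\M$.
\end{proof}

The theorem of the introduction is now proved.

\section{From ideal sheaves to homogeneous ideals}\label{s:hom}

Let $R$ be the homogeneous coordinate ring of $\Gr(k,n)$ in its Pl\"ucker
embedding. Part (2) of the theorem is often quoted in the following
sharper form, as in \cite[Section 9]{Lam}.

\begin{prop}
The ideal $\mathfrak a=(\Delta_I : I\notin\M)$ of $R$ is the homogeneous
ideal of $\Pi$.
\end{prop}

Here we follow \cite{KLS} in using a Frobenius splitting. We construct it
on the Grassmannian itself, from a leading term, as Knutson \cite{Kn2}
and Snider \cite{Sn} do. The following general facts hold for a smooth
projective variety $G$ over an algebraically closed field of
characteristic $p$ \cite[Sections 1.1--1.4]{BK}.
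\begin{itemize}
\item[(F1)] Suppose that a section $\sigma$ of $\omega_G^{-1}$ equals
$F\cdot(dx_1\cdots dx_N)^{-1}$ on an open subset $\Aff^N\subseteq G$, and
that $(x_1\cdots x_N)^{p-1}$ has coefficient $1$ in $F^{p-1}$. Then
$\sigma^{p-1}$ splits $G$ compatibly with the zero scheme of $\sigma$.
\item[(F2)] Intersections and irreducible components of compatibly split
subschemes are compatibly split.
\item[(F3)] A splitting of $G$ induces a splitting $\varphi$ of the
section ring of any ample line bundle. This is an additive map with
$\varphi(h^p)=h$, and it preserves the ideal of every compatibly split
subvariety.
\end{itemize}
We also use the classical theory of the Pl\"ucker embedding
\cite{Hod,Ram}. Over any algebraically closed field, $R$ is obtained by
base change from the Pl\"ucker ring over $\Z$, and is the section ring of
$\OO(1)$. The ideal of a Schubert variety is generated by the Pl\"ucker
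coordinates vanishing on it.

\begin{proof}
By Corollary \ref{c:eq}, we need only show that $\mathfrak a$ is radical.
For a scheme of finite type over $\Z$, the set of primes with
geometrically reduced fiber is constructible \cite[9.7.7]{EGA}. So it
suffices to prove radicality over $\overline{\mathbb F}_p$ for every $p$.

The product $\sigma=\prod_{a=1}^n\Delta_{[a,a+k-1]}$ is a section of
$\OO(n)\cong\omega^{-1}$. The chart $U_{[k]}$ has coordinates $x_{ij}$
with $1\le i\le k<j\le n$. On it, the factor with $a=1$ is $1$. The
factor with $2\le a\le n$ is, up to sign, a minor of $(x_{ij})$ with
antidiagonal term $\prod_{i+j=a+k}x_{ij}$. In a term order that selects
antidiagonals, the leading term of $\sigma$ is therefore
$\pm\prod_{i,j}x_{ij}$, and (F1) applies.

For an interval $S$ and $\max(0,|S|-n+k)\le m<\min(k,|S|)$, let $X(S,m)$
be the locus where the columns $S$ have rank at most $m$. It is a shifted
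Schubert variety. We show that it is compatibly split, by induction on
$(k-m)+(|S|-m)$. If both summands are $1$, it is a component of the zero
scheme of $\sigma$. Otherwise we use the equality of sets
\begin{multline*}
X([a,b-1],l)\cap X([a+1,b],l)\\
=X([a,b],l)\ \cup\ X([a+1,b-1],l-1).
\end{multline*}
It holds because, at a point of the left side where $[a+1,b-1]$ has rank
$l$, those columns span both $v_a$ and $v_b$.
\begin{itemize}
\item If $|S|-m\ge2$, take $[a,b]=S$ and $l=m$. At a general point of
$X(S,m)$, the interval $[a+1,b-1]$ has rank $m$.
\item If $k-m\ge2$, then $|S|\le n-2$. Take $[a+1,b-1]=S$ and $l=m+1$. At
a general point of $X(S,m)$, the interval $[a,b]$ has rank $m+2$.
\end{itemize}
In each case $X(S,m)$ is one of the two terms on the right, and is not
contained in the other. So it is a component of the left side, and is
compatibly split by induction and (F2).

The ideal of $X(S,m)$ is generated by the $\Delta_I$ with $|I\cap S|>m$.
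Hence $\mathfrak a$ is the sum of the ideals of the $X(S,r(S))$, over the
intervals with $r(S)<\min(k,|S|)$. By (F3), $\varphi$ preserves
$\mathfrak a$. So $h^p\in\mathfrak a$ implies
$h=\varphi(h^p)\in\mathfrak a$, and $\mathfrak a$ is radical.
\end{proof}

\end{document}
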